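\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\V{\mathcal V}
\newcommand\Nc{\mathcal N}
\newcommand\Lc{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\eins{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\KL{KL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Large and moderate deviations for fringe subtrees of split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

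\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for the empirical measure of the fringe subtrees of a random split tree, without regularity assumptions on the split vector. In the nonlattice case the rate function is an explicit sum of relative entropies. For splitters with a mildly regular density, the same rate function governs all deviations of an additive functional with bounded toll, down to the scale of its typical fluctuations, and we find its shape near the minimum. It is quadratic when the nontrivial characteristic roots have real parts below $\frac12$, whereas a leading pair of roots with real part $\gamma>\frac12$ produces $|\eps|^{1/(1-\gamma)}$ times a log-periodic function. When the nontrivial roots have negative real parts we obtain exact asymptotics. For the number of nodes of an $m$-ary search tree, moderate deviations are thus Gaussian exactly for $m\le26$, and purely exponential growth of the moment generating function breaks down already at $m=14$.
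\end{abstract}

\section{Introduction}

This paper is about the atypical behaviour of fringe subtrees in \emph{split trees}. Devroye \cite{Dev} introduced split trees as a common model for binary and $m$-ary search trees, quadtrees, tries, digital search trees and other data structures. We follow the notation of Holmgren, Ischebeck and Janson \cite{HIJ}.

Fix integers $b\ge2$, $s\ge1$ and $s_0,s_1\ge0$ with $s_0+bs_1\le s+1$, and a random probability vector $\V=(V_1,\dots,V_b)$, the \emph{split vector}. We assume throughout that $\max_iV_i<1$ a.s. The tree $T_0$ is empty, and for $1\le n\le s$ the tree $T_n$ is one node holding $n$ balls. For $n>s$ the root keeps $s_0$ balls, draws a copy of $\V$, and passes
\begin{equation}\label{split}
(n_1,\dots,n_b)\sim\operatorname{Mult}(n-s_0-bs_1;V_1,\dots,V_b)+(s_1,\dots,s_1)
\end{equation}
balls to its children, which grow independent split trees.

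If $s_0=s_1=0$, a node may pass all its balls to one child. In this case we merge each chain of such nodes with the node below it, as in a patricia trie, and keep the word spelled by the chain as a label. Then \eqref{split} is conditioned on $\max_in_i<n$. With this convention, in all cases $n_i<n$, the tree $T_n$ has at most $2n$ nodes, and $(n_i/n)_i\to\V$ in distribution.

For a tree $t$, write $|t|$ for its number of balls, $t_1,\dots,t_b$ for the (possibly empty) subtrees of the root, and $\chi(t):=|t|-\sum_i|t_i|$ for the number of balls in the root. The \emph{fringe subtree} $t^v$ consists of the node $v$ and its descendants, and $n_v:=|T_n^v|$. Let $p(t):=\P(T_{|t|}=t)$, let $\TT$ be the countable set of nonempty trees with $p(t)>0$, and let $\TT_k:=\{t\in\TT:|t|=k\}$. We have $p(t)=q(t)\prod_ip(t_i)$, where $q(t)$ is the probability of the split (and label) at the root; $q(t)=1$ if $|t|\le s$.

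A \emph{toll function} $\phi:\TT\to\RR$ defines the \emph{additive functional} $X(t):=\sum_{v\in t}\phi(t^v)$. We put $X_n=X_n(\phi):=X(T_n)$. All these variables are determined by the \emph{empirical fringe measure}
\begin{equation}
\Nc_n:=\frac1n\sum_{v\in T_n}\delta_{T_n^v}\in\ell^1(\TT),\qquad X_n(\phi)=n\langle\phi,\Nc_n\rangle .
\end{equation}
The number of copies of a given fringe subtree has a bounded toll, also when they are counted before merging.

The limit of $\Nc_n$ is, up to normalization, the asymptotic fringe distribution of Aldous \cite{Ald}. For general split trees it was found in \cite{HIJ}, where it is shown that $\E X_n=\varpi n+o(n)$ for small tolls (with a periodic $\varpi$ in the lattice case), together with a weak law of large numbers. Limit laws are known for many models, among them $m$-ary search trees \cite{MP,CH,FK,NR,HJS} and tries \cite{Jan}, and for the related fragmentation trees and branching processes \cite{JN,IKM}. They depend on the \emph{roots}, by which we mean the complex solutions of
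\begin{equation}
\Phi(z)=1,\qquad \Phi(z):=\E\sum_{i=1}^bV_i^z .
\end{equation}
Typically the limit is normal unless some root $z\neq1$ has $\Re z>\frac12$. For $m$-ary search trees this is the phase transition between $m=26$ and $m=27$.

Much less is known about rare events. The results we are aware of concern single statistics in models with a solvable differential equation or a low-dimensional Markov description: patterns in binary search trees \cite{FGM}, two-colour urns \cite{FGP}, and leaves in some growing trees \cite{BMS}. Here we treat the whole fringe measure of a general split tree, and all scales between the typical fluctuations and $n$.

Let $V$ be a uniformly chosen coordinate of $\V$, let $\widehat V$ be its size-biased version, and let $\mu:=\E[-\ln\widehat V]$. The \emph{lattice case} means that $\ln\widehat V\in d\ZZ$ a.s.\ for some $d>0$, taken maximal. We abbreviate ``large deviation principle'' by LDP and use the terminology of \cite{DZ}. We write $\KL$ for relative entropy and $\Lambda^*$ for the Legendre transform of $\Lambda$. Positive constants $c,C$ may change from line to line.

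\section{Results}

We call a nonnegative $\nu\in\ell^1(\TT)$ \emph{invariant} if
\begin{equation}\label{inv}
\nu(t)=\sum_{t'\in\TT}\nu(t')\,\#\{i:t'_i=t\}\quad\text{for all }t\in\TT,\qquad\text{and}\qquad\langle\chi,\nu\rangle=1 .
\end{equation}
The first equation is that of Aldous \cite{Ald}. Let $\nu[k]:=\nu(\TT_k)$, and let $\nu_k$ be $\nu$ conditioned on $\TT_k$, with $\nu_k:=p$ if $\nu[k]=0$. Let
\[
\widetilde\nu_k(t):=q(t)\prod_{i:\,|t_i|>0}\nu_{|t_i|}(t_i),\qquad t\in\TT_k .
\]
This is the law obtained by splitting $k$ balls according to \eqref{split} and then drawing the subtrees independently from $\nu$, given their sizes. Define
\begin{equation}\label{H}
H(\nu):=\sum_{k\ge1}\nu[k]\,\KL(\nu_k\,\|\,\widetilde\nu_k)
\end{equation}
for invariant $\nu$, and $H(\nu):=\infty$ otherwise.

\begin{theorem}\label{T:ldp}
In the nonlattice case, $\Nc_n$ satisfies the LDP in $\ell^1(\TT)$ with speed $n$ and rate function $H$. The function $H$ is good and convex, and has exactly one zero $\nu^*$.

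In the lattice case, for each $x\in\RR/d\ZZ$ there is a good convex rate function with which $\Nc_n$ satisfies the LDP in $\ell^1(\TT)$ with speed $n$ along every sequence such that $\ln n\to x$ modulo $d$.
\end{theorem}

A rate function of similar form occurs for conditioned multitype Galton--Watson trees \cite{DMS}. The contraction principle and Varadhan's lemma give the following consequence.

\begin{corollary}\label{C:ldp}
In the nonlattice case, let $\phi$ be any bounded toll function. Then $\Lambda(\theta):=\lim n^{-1}\ln\E e^{\theta X_n}$ exists for all real $\theta$, and $X_n/n$ satisfies the LDP with speed $n$ and rate function
\[
I(x)=\Lambda^*(x)=\inf\{H(\nu):\langle\phi,\nu\rangle=x\}.
\]
The only zero of $I$ is $\varpi:=\langle\phi,\nu^*\rangle=\lim\E X_n/n$. In particular $\P(|X_n/n-\varpi|>\eps)$ is exponentially small for every $\eps>0$.
\end{corollary}

For smaller deviations we use two conditions.
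\begin{itemize}
\item[(R)] $V$ has a density $f$ with $\int_\RR|f(x+h)-f(x)|\,dx\le Ch^\eta$ for all $h>0$ and some $\eta\in(0,1]$.
\item[(N)] $\sum_iV_i^z$ is not a.s.\ constant for any root $z\ne1$ with $\Re z\ge\frac12$.
\end{itemize}
Condition (R) holds for every piecewise monotone density with $\int f^{1+\eps}<\infty$ for some $\eps>0$, and it excludes the lattice case. Condition (N) appears already in \cite{JN}; it holds whenever the support of $\V$ has an interior point in the simplex.

Assume (R) and let $\phi$ be bounded. We show in Section~\ref{S:mean} that either
\begin{equation}\label{mean1}
\E X_n=\varpi n+O(n^\delta)\quad\text{for some }\delta\in(0,\tfrac12),
\end{equation}
or there are $\gamma\in[\frac12,1)$, integers $j\ge0$ and $J\ge1$, distinct roots $z_l=\gamma+\ii\tau_l$ with $\tau_l>0$, and complex numbers $c_l\neq0$ such that
\begin{equation}\label{mean2}
\E X_n=\varpi n+n^\gamma(\ln n)^j\Bigl(\Re\sum_{l=1}^Jc_ln^{\ii\tau_l}+o(1)\Bigr).
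\end{equation}
This gives three cases, each with its own scale $\varsigma$ of typical fluctuations:
\begin{itemize}
\item[(i)] \eqref{mean1} holds, and $\varsigma(x):=\sqrt x$;
\item[(ii)] \eqref{mean2} holds with $\gamma=\frac12$, and $\varsigma(x):=\sqrt x\,(\ln(e+x))^{j+1/2}$;
\item[(iii)] \eqref{mean2} holds with $\gamma>\frac12$, and $\varsigma(x):=x^\gamma(\ln(e+x))^j$.
\end{itemize}
In cases (i) and (ii) the limit $\sigma^2:=\lim\Var X_n/\varsigma(n)^2$ exists, and under (N) it is positive in case (ii); see Lemma~\ref{L:var}.

\begin{theorem}\label{T:mdp}
Assume (R) and (N), let $\phi$ be bounded, and in case (i) assume $\sigma>0$. If $x_n/\varsigma(n)\to\infty$ and $x_n/n\to0$, then
\begin{equation}\label{mdp}
\ln\P\bigl(\pm(X_n-\E X_n)\ge x_n\bigr)\sim-n\,I(\varpi\pm x_n/n).
\end{equation}
Moreover, as $\eps\downarrow0$,
\begin{align*}
I(\varpi\pm\eps)&\sim\frac{\eps^2}{2\sigma^2}&&\text{in case (i)},\\
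I(\varpi\pm\eps)&\sim\frac{\eps^2}{2\sigma^2\,(2\ln(1/\eps))^{2j+1}}&&\text{in case (ii)},\\
I(\varpi\pm\eps)&\asymp\bigl(\eps/(\ln(1/\eps))^j\bigr)^{1/(1-\gamma)}&&\text{in case (iii)}.
\end{align*}
In case (iii) with $J=1$ and $j=0$, there are positive continuous functions $Q_\pm$ with period $2\pi(1-\gamma)/\tau_1$ such that
\begin{equation}\label{Q}
I(\varpi\pm\eps)\sim\eps^{1/(1-\gamma)}Q_\pm(\ln\eps).
\end{equation}
\end{theorem}

The mechanism is the same in the three cases. A deviation $x$ is produced by about $n/N$ fringe subtrees with $N$ balls, each deviating by its typical amount. Thus $x=(n/N)\varsigma(N)$, and the cost is of order $n/N$. The functions $Q_\pm$ are given in \eqref{Qformula}; they are relatives of the periodic functions in the tails of Galton--Watson martingale limits \cite{BB}.

Further to the left, at $\Re z=0$, there is a second threshold. Put $\kappa:=s_0/(b-1)$.

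\begin{theorem}\label{T:exact}
Assume (R) and that $1$ is the only root with $\Re z\ge0$. Let $\phi$ be bounded, and equal to a constant $\phi_\infty$ on all trees with sufficiently many balls. Then $\Lambda$ extends analytically to a complex disc around $0$, and for some $\delta>0$, uniformly in this disc,
\begin{equation}\label{qp}
\E e^{\theta X_n}=\exp\Bigl((n+\kappa)\Lambda(\theta)-\frac{\theta\phi_\infty}{b-1}+O(n^{-\delta})\Bigr).
\end{equation}
If $\sigma>0$, $x_n/\sqrt n\to\infty$ and $x_n/n\to0$, then
\begin{equation}\label{sharp}
\P(X_n\ge\varpi n+x_n)\sim\frac{\sigma\sqrt n}{x_n\sqrt{2\pi}}\,e^{-nI(\varpi+x_n/n)} .
\end{equation}
\end{theorem}

The condition on the roots cannot be dropped, even for real $\theta$.

\begin{theorem}\label{T:mary}
Let $X_n$ be the number of nodes of an $m$-ary search tree with $n$ keys. If $3\le m\le13$, then $\E e^{\theta X_n}e^{-n\Lambda(\theta)}$ has a finite positive limit for every sufficiently small real $\theta$. If $m\ge14$, it has such a limit for no real $\theta\ne0$.
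\end{theorem}

\begin{remark}
We do not treat the fractional split trees of \cite{HIJ}. We also leave open whether $Q_\pm$ can be constant, and whether $I$ is analytic at $\varpi$ when the leading nontrivial root has real part in $[0,\frac12)$.
\end{remark}

\section{Examples}

\begin{example}[Nonlocal toll functions]
Theorem~\ref{T:ldp} applies to tries and digital search trees as well as to comparison-based trees. Corollary~\ref{C:ldp} and Theorem~\ref{T:mdp} need no locality of the toll. When $s_0+s_1>0$ they cover, for instance, protected nodes, outdegree counts, the independence number, the domination number and the logarithm of the number of rooted subtrees; bounded tolls for these are given in \cite[Section 3.1]{HIJ}.
\end{example}

\begin{example}[Binary search trees]
Here $q(t)=1/|t|$, so \eqref{H} reads
\[
H(\nu)=\sum_k\sum_{t\in\TT_k}\nu(t)\ln\frac{k\,\nu_k(t)}{\nu_{|t_1|}(t_1)\,\nu_{|t_2|}(t_2)},
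\]
where an empty subtree contributes a factor $1$. The only root is $1$, so \eqref{qp} holds for every linear combination of fringe subtree counts. For a single count compare \cite{FGM}.
\end{example}

\begin{example}[$m$-ary search trees]\label{E:mary}
Here $b=m$, $s=s_0=m-1$, $s_1=0$, and $\V$ is uniform on the simplex. Conditions (R) and (N) hold, and $\Phi(z)=m!/((z+1)\cdots(z+m-1))$. For $m\ge3$ let $\gamma_m$ be the largest real part of a root other than $1$. It is known that $\gamma_m<0$ for $m\le13$, that $0<\gamma_m<\frac12$ for $14\le m\le26$, and that $\gamma_m>\frac12$ for $m\ge27$; see \cite{CFHN,CLP}. (In \cite{CFHN} the threshold $m=14$ is found in the covariance of size and path length.)

For $m\le26$, every bounded toll with $\sigma>0$ therefore has Gaussian moderate deviations. This includes the number of nodes for $3\le m\le26$ \cite{MP}. For $m\ge27$ the number of nodes satisfies \eqref{mean2} with $\gamma=\gamma_m$, $J=1$ and $j=0$ \cite{CH,CFHN}. Hence, for $n^\gamma\ll x\ll n$,
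\[
\ln\P(X_n-\E X_n\ge x)\sim-(x/n^\gamma)^{1/(1-\gamma)}\,Q_+\bigl(\ln(x/n)\bigr).
\]
\end{example}

\begin{example}[Quadtrees]
In dimension $D$, the splitter is a product of $D$ independent uniform variables, $\Phi(z)=(2/(z+1))^D$, and $\sum_iV_i^z=\prod_{k=1}^D(U_k^z+(1-U_k)^z)$. So (R) and (N) hold, and the roots are $2e^{2\pi\ii k/D}-1$. Theorem~\ref{T:exact} applies for $D\le5$, and case (i) holds for $D\le8$. For $D\ge9$, \eqref{Q} holds with $\gamma=2\cos(2\pi/D)-1$ whenever the corresponding term of the mean is nonzero.
\end{example}

\section{Exponential moments}

This section contains the three estimates used in the rest of the paper. Let $P_B$ be the set of nodes of $T_n$ with $n_v>B$, and let $R_B$ be the set of the remaining nodes that have no parent outside $P_B$. Given the splits in $P_B$, the subtrees rooted in $R_B$ are independent split trees. If $n>B$, then $|R_B|\le b|P_B|$.

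\begin{lemma}\label{L:top}
For every $\lambda>0$ there are $C$ and $B_0$ such that $\E e^{\lambda|P_B|}\le e^{Cn/B}$ for all $B\ge B_0$ and all $n$.
\end{lemma}

\begin{proof}
Since $\max_iV_i<1$ a.s., we can choose $C$ with $\E\exp(\lambda-C\min(\frac12,1-\max_iV_i))<1$. We then choose $B_0\ge s$ such that
\begin{equation}\label{gain}
\E\exp\bigl(\lambda-C\min(\tfrac12,1-\max_in_i/n)\bigr)\le1\qquad\text{for }n>B_0 .
\end{equation}
Let $F_n:=\ln\E e^{\lambda|P_B|}$, which is $0$ for $n\le B$. We show by induction that $F_n\le C(n/B-\frac12)$ for $n>B$. If no $n_i$ exceeds $B$, or at least two do, then $\sum_iF_{n_i}\le C(n/B-1)$. If exactly one does, then
\[
\sum_iF_{n_i}\le C(n/B-\tfrac12)-C(n-\max_in_i)/B\le C(n/B-\tfrac12)-C(1-\max_in_i/n).
\]
Insert these bounds in $e^{F_n}=e^\lambda\,\E\exp\sum_iF_{n_i}$ and use \eqref{gain}.
\end{proof}

By Jensen's inequality and $|P_B|\le2n$, we have $\E|P_B|\le Cn/B$ for all $B>0$. Hence, for nondecreasing $g\ge0$,
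\begin{equation}\label{dyadic}
\E\sum_{v\in T_n}g(n_v)\le Cn\sum_{i\ge0:\,2^i\le n}2^{-i}g(2^{i+1}).
\end{equation}

\begin{lemma}\label{L:block}
For every $A>0$ there are $C_A$ and $B_A$ with the following property. Let $B\ge B_A$, let $Y$ be an additive functional whose toll is bounded by $A$ on trees with more than $B$ balls, and put $u_k:=\ln\E e^{Y(T_k)}$. Fix a sign. If $\pm u_k\le A$ for all $k\le B$, then $\pm u_n\le A+C_An/B$ for all $n$.
\end{lemma}

\begin{proof}
Let $n>B$ and $Z:=(b+1)A|P_B|$. Conditioning on the splits in $P_B$ gives $u_n\le\ln\E e^Z$ for the upper sign, and $u_n\ge\ln\E e^{-Z}\ge-\ln\E e^Z$ for the lower sign. Apply Lemma~\ref{L:top}.
\end{proof}

For a word $v$ of length $\ell$ over $\{1,\dots,b\}$, let $M_v$ be the product of the splitters along the path to $v$ in the infinite $b$-ary tree, and put $n_v:=0$ if $v\notin T_n$. For fixed $\ell$,
\begin{equation}\label{gen}
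(n_v/n)_{v}\overset d\longrightarrow(M_v)_{v},\qquad\sum_vM_v=1,\qquad\E\sum_vM_v^z=\Phi(z)^\ell .
\end{equation}
Note that $\Phi(x)<1$ for real $x>1$.

The G\"artner--Ellis theorem needs a differentiable limit. In a split tree, the independence of the subtrees can replace that assumption.

\begin{lemma}\label{L:GE}
Let $n\to\infty$ along a sequence and let $r_n\to\infty$. For each $n$ let $Y$ be an additive functional with values in a fixed Euclidean space, with tolls bounded uniformly in $n$. Suppose that, for a finite function $\Psi$ and all $\theta$,
\[
r_n^{-1}\ln\E e^{\theta\cdot Y(T_k)}\to x\Psi(\theta)\qquad\text{whenever }k\le n\text{ and }k/n\to x .
\]
In the lattice case this is required only for $x=0$ and $\ln x\in d\ZZ$. Then $Y(T_n)/r_n$ satisfies the LDP with speed $r_n$ and rate function $\Psi^*$.
\end{lemma}

\begin{proof}
The upper bound is \cite[Theorem 2.3.6(a)]{DZ}. For the lower bound fix $y$ with $\Psi^*(y)<\infty$, and $\eps\in(0,1)$. Let $\theta^\eps$ minimize $\Psi(\theta)-\theta\cdot y+\eps|\theta|^2/2$. Comparison with $\theta=0$ gives $\eps|\theta^\eps|^2\le2\Psi^*(y)$, so $\eps|\theta^\eps|=O(\sqrt\eps)$.

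By \eqref{gen} we can choose $\ell$, and a point $(x_v)$ in the support of $(M_v)$, with $\sum_vx_v^2$ as small as we wish. If $\eps_n\to0$ slowly enough, the event $\max_v|n_v/n-x_v|\le\eps_n$ has probability at least $1/r_n$ for large $n$. It therefore suffices to prove the bound conditionally on an arbitrary sequence of sizes with $n_v/n\to x_v$. Then $Y(T_n)=S+O(1)$, where $S$ is the sum of the independent variables $Y(T_n^v)$. The convex functions $\Psi_n(\theta):=r_n^{-1}\ln\E e^{\theta\cdot S}$ converge to $\Psi$, hence locally uniformly. So the minimizers $\theta_n$ of $\Psi_n(\theta)-\theta\cdot y+\eps|\theta|^2/2$ converge to $\theta^\eps$.

Tilt the law by $e^{\theta_n\cdot S}$. The summands remain independent, and $S/r_n$ has mean $y_n:=\nabla\Psi_n(\theta_n)=y-\eps\theta_n$. Each coordinate $Z$ of $\pm Y(T_n^v)$ satisfies $\ln\E_{\theta_n}e^Z\le r_n(Cx_v+o(1))$, where $C$ depends on $\theta^\eps$ but not on $\ell$. By Jensen's inequality its second moment is at most $Cr_n^2(x_v^2+o(1))$. Thus the tilted variance of $S/r_n$ is at most $C\sum_vx_v^2+o(1)$, which we may assume is below $\eps^2/2$. Chebyshev's inequality and the change of measure give
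\[
\P(|S/r_n-y_n|\le\eps)\ge\tfrac12\exp\bigl(-r_n(\theta_n\cdot y-\Psi_n(\theta_n)+\eps|\theta_n|)\bigr).
\]
The inner bracket has limit at most $\Psi^*(y)+O(\sqrt\eps)$, and $|y_n-y|=O(\sqrt\eps)$. Let $\eps\to0$.
\end{proof}

\section{The large deviation principle}

In this section we prove Theorem~\ref{T:ldp}. We first obtain an LDP with an abstract rate function, and then identify that function. Let $\mathcal F$ be the space of bounded tolls that vanish on trees with more than $K$ balls, for some $K\ge s$ depending on the toll.

\subsection{Existence of a rate function}

\begin{lemma}\label{L:free}
For $\phi\in\mathcal F$ we have $\ln\E e^{X_n(\phi)}=n\lambda_\phi(\ln n)+o(n)$, where $\lambda_\phi$ is continuous and $d$-periodic, and constant in the nonlattice case. The same holds for $\E X_n(\phi)$, with another function.
\end{lemma}

\begin{proof}
The functional is the sum of $X(T_n^v)$ over $v\in R_K$, and these subtrees are not affected by merging. We may therefore use the unmerged tree. Couple $T_{n+1}$ to $T_n$ by sending one more ball down, according to the split vectors, until it reaches a node that had at most $K$ balls, and resampling the subtree there. Then $|X_{n+1}-X_n|\le4(K+1)\|\phi\|_\infty$. Hence $u(n):=\ln\E e^{X_n}$, extended by linear interpolation, is Lipschitz with $u(0)=0$. For $n>K$, Jensen's inequality gives
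\[
u(n)=\ln\E\exp\sum_iu(n_i)\ge\E\sum_iu(n_i).
\]
Since $\E|n_i-nV_i|=O(\sqrt n)$, it follows that $u(x)\ge\E\sum_iu(xV_i)-C\sqrt x$ for real $x\ge K+1$. Now apply Lemma~\ref{L:ren} to the bounded Lipschitz function $e^{-y}u(e^y)$. The same argument applies to the mean, for which the result is also contained in \cite[Theorem 2.1]{HIJ}.
\end{proof}

Write $\lambda(\phi)$ for this constant, or in the lattice case for $\lambda_\phi(x)$, where $x$ is the limit of $\ln n$ modulo $d$. By Lemma~\ref{L:GE} with $r_n=n$, each vector $(\langle\phi_i,\Nc_n\rangle)_{i\le h}$ with $\phi_i\in\mathcal F$ satisfies the LDP, with the Legendre transform of $\theta\mapsto\lambda(\sum_i\theta_i\phi_i)$ as rate function.

We next show exponential tightness in $\ell^1(\TT)$. Fix $a>0$. By Lemma~\ref{L:top} choose $K$ with $\E e^{a|P_K|}\le e^n$ for all $n$. By dominated convergence choose a finite set $F_a\subset\TT$ with $\E\exp(a\,\#\{v:T_k^v\notin F_a\})\le e$ for $k\le K$. Since $|R_K|\le n$, we get $\E\exp(an\,\Nc_n(F_a^c))\le e^{2n}$. Given $L>0$, put $a_i:=i(L+2+i)$. The set of $\nu\ge0$ with $\|\nu\|_1\le2$ and $\nu(F_{a_i}^c)\le1/i$ for all $i\ge1$ is compact, and $\Nc_n$ lies outside it with probability at most $\sum_ie^{-n(L+i)}\le e^{-nL}$.

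The Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 4.6.9 and 4.2.4]{DZ} now give the LDP in $\ell^1(\TT)$, with the good convex rate function
\begin{equation}\label{G}
G(\nu):=\sup_{\phi\in\mathcal F}\{\langle\phi,\nu\rangle-\lambda(\phi)\}.
\end{equation}
This completes the lattice case.

\subsection{Identification of the rate function}

Assume the nonlattice case. The measure $\Nc_n$ is nonnegative and satisfies \eqref{inv} up to an error $1/n$, and both sides of these equations are continuous on $\ell^1(\TT)$. So $G(\nu)=\infty=H(\nu)$ unless $\nu$ is invariant. Let $\nu$ be invariant, and define
\[
\nu^K(t):=\sum_{|t'|>K}\nu(t')\,\#\{i:t_i'=t\},\qquad|t|\le K .
\]
Then $\nu^K\le\nu$, with equality on $\TT_K$, and $\|\nu^K\|_1\to0$ as $K\to\infty$. If $g$ is $\nu$-integrable on $\{|t|\le K\}$ and vanishes on the empty tree, then \eqref{inv} gives
\begin{equation}\label{tele}
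\sum_{|t|\le K}\nu(t)\Bigl(g(t)-\sum_ig(t_i)\Bigr)=\langle g,\nu^K\rangle .
\end{equation}
In particular $\langle\phi,\nu\rangle=\langle X,\nu^K\rangle$ for $\phi\in\mathcal F$ and large $K$. Taking $g(t)=|t|$ shows that $\sum_kk\,\nu^K[k]\to1$. Since $\|\nu^K\|_1\to0$, it follows that
\begin{equation}\label{avg}
\sum_k\nu^K[k]\,u_k\to\alpha\qquad\text{whenever }u_k/k\to\alpha .
\end{equation}

Let $H_K$ be the sum in \eqref{H} over $k\le K$, so that $H_K\uparrow H(\nu)$. Put $L(t):=\ln(\nu_{|t|}(t)/p(t))$ when $\nu(t)>0$. In that case the nonempty $t_i$ also have positive mass, and
\begin{equation}\label{chain}
L(t)-\sum_iL(t_i)=\ln\frac{\nu_k(t)}{\widetilde\nu_k(t)},\qquad t\in\TT_k .
\end{equation}
So if $L$ is $\nu$-integrable on $\{|t|\le K\}$, then $H_K=\langle L,\nu^K\rangle$ by \eqref{tele}.

\emph{Proof that $G\le H$.} Suppose $H(\nu)<\infty$. By \eqref{chain}, \eqref{inv} and induction on $k$, the function $L$ is $\nu$-integrable on each $\TT_k$. Let $\phi\in\mathcal F$ and $u_k:=\ln\E e^{X_k}$. Jensen's inequality on each $\TT_k$, together with $\nu^K\le\nu$, gives for large $K$
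\[
\langle\phi,\nu\rangle-H_K=\langle X-L,\nu^K\rangle\le\sum_{k\le K}\nu^K[k]\Bigl(u_k+\ln\frac{\nu[k]}{\nu^K[k]}\Bigr).
\]
By concavity the logarithmic terms sum to at most $\|\nu^K\|_1\ln(\|\nu\|_1/\|\nu^K\|_1)$, which tends to $0$. Hence $\langle\phi,\nu\rangle-H(\nu)\le\lambda(\phi)$ by \eqref{avg}.

\emph{Proof that $H\le G$.} Suppose $G(\nu)<\infty$. Let $g$ be bounded on $\{|t|\le K\}$ with $\E e^{g(T_k)}\le1$ for $k\le K$, and take $\phi(t):=(g(t)-\sum_ig(t_i))\eins(|t|\le K)$. Then $X_n=\sum_{v\in R_K}g(T_n^v)$, so $\lambda(\phi)\le0$, and $G(\nu)\ge\langle g,\nu^K\rangle$ by \eqref{tele}. The variational formula for relative entropy yields
\[
G(\nu)\ge\sum_{k\le K}\nu^K[k]\,\KL(\nu^K_k\,\|\,p).
\]
The term $k=K$ shows that $L$ is $\nu$-integrable on $\TT_K$, for every $K$. The right-hand side then equals $\langle L,\nu^K\rangle+\sum_k\nu^K[k]\KL(\nu_k^K\|\nu_k)$, which is at least $H_K$. Let $K\to\infty$.

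Finally, a good rate function has a zero. If $H(\nu)=0$, then $\nu_k=p$ for all $k$ by induction. The definition of $\nu^K$ then shows that $\nu^K$ is proportional to $p$ on each $\TT_k$. For $\phi\in\mathcal F$, \eqref{avg} gives $\langle\phi,\nu\rangle=\lim_K\sum_k\nu^K[k]\,\E X_k=\lim_k\E X_k/k$. This determines $\nu$ and completes the proof of Theorem~\ref{T:ldp}.\qed

\section{Asymptotic mean}\label{S:mean}

From now on we assume (R). Write $\Lc a(n):=\E\sum_ia(n_i)=b\,\E a(n_*)$, where $n_*$ is the size of a uniformly chosen child. Note that $\sum_i(n_i+\kappa)=n+\kappa$. The next lemma is a transfer theorem of the kind known for $m$-ary search trees \cite{CH} and fragmentation trees \cite{JN}. We need it with errors that decay.

\begin{lemma}\label{L:transfer}
There is $\delta_0\in(0,\eta/8]$ with the following property. Let $K\ge s$ and $-\delta_0<\rho<\rho'<1$, with no root on the line $\Re z=\rho'$. Suppose that $|g_n|\le(1+n)^\rho$ and
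\begin{equation}\label{rec}
a_n=g_n\quad(0\le n\le K),\qquad a_n=\Lc a(n)+g_n\quad(n>K).
\end{equation}
Then
\[
a_n=\varpi(g)(n+\kappa)+\sum_z\Pi_z(\ln n)\,n^z+O(n^{\rho'}).
\]
The sum is over the finitely many roots $z\neq1$ with $\Re z>\rho'$. These have $\Re z<1$, and the $\Pi_z$ are polynomials. All coefficients and the implied constant are bounded uniformly in $g$.
\end{lemma}

\begin{proof}
Condition (R) gives $\P(V\le h)+\P(V\ge1-h)\le Ch^\eta$, so $\Phi$ is analytic for $\Re z>-\eta$. Let $f_h$ be the convolution of $f$ with a smooth probability density on $[0,1]$ rescaled to $[0,h]$, where $h\le1$. Then $\|f-f_h\|_1\le Ch^\eta$ and $\|f_h\|_\infty+\|f_h'\|_\infty\le Ch^{-2}$. We need three estimates.

\emph{(a) For $-\eta/2\le\Re z\le2$ we have $|\Phi(z)|\le C(1+|\Im z|)^{-\eta/8}$.} Splitting the integral at $h$ gives $\int x^{\Re z}|f-f_h|\,dx\le Ch^{\eta/2}$. Integration by parts gives $|\int x^zf_h\,dx|\le Ch^{-2}/|z+1|$. Take $h=|\Im z|^{-1/4}$.

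Since $V$ has a density, $1$ is the only root with $\Re z\ge1$, and it is simple. So by (a) there are finitely many roots with $\Re z\ge-\eta/2$, and those other than $1$ have real parts below some $\gamma_0\in(0,1)$.

\emph{(b) For $n\le x<n+1$, the total variation distance between $n_*$ and $\lfloor xV\rfloor$ is $O(n^{-\eta/8})$.} Let $n':=n-s_0-bs_1$. Replacing $f$ by $f_h$ changes both laws by $O(h^\eta)$. After this replacement, for $0\le k\le n'$, the mass of $n_*$ at $k+s_1$ is $\E f_h(\beta_k)/(n'+1)$, where $\beta_k$ is $\operatorname{Beta}(k+1,n'-k+1)$ distributed. This mass and the corresponding mass of $\lfloor xV\rfloor$ are both $n^{-1}(f_h(k/n)+O(h^{-2}n^{-1/2}))$. Sum over $k$ and take $h=n^{-1/8}$.

\emph{(c) Let $z\ne1$ be a root with $\Re z\ge-\eta/4$ and multiplicity greater than $k$. Put $e(x):=x^z(\ln x)^k$ and $e(0):=0$. Then $e(n)-\Lc e(n)=O(n^{-\eps_0})$, where $\eps_0:=\min(1-\gamma_0,\eta/2)$.} We have $e(n)=b\,\E e(nV)$ exactly. Condition on $x=nV$. If $x\ge1$, then
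\[
|e(n_*)-e(x)-e'(x)(n_*-x)|\le Cx^{\gamma_0-2}(n_*-x)^2 ,
\]
by Taylor's formula when $n_*\ge x/2$ and trivially otherwise. The first two conditional moments of $n_*-x$ are $O(1)$ and $O(x)$, so the conditional mean of $e(n_*)-e(x)$ is $O(x^{\gamma_0-1})$. If $x<1$, this mean is $O(x^{-\eta/2})$. Now use $\E V^{-\eta/2}<\infty$.

If $s_0=s_1=0$, merging conditions on an event of probability $1-b\,\E V^n=1-O(n^{-\eta})$. This preserves (b), and in (c) it only divides $e-\Lc e$ by that probability.

Put $\delta_0:=\min(\eps_0,\eta/8)$. By \eqref{dyadic}, $a_n=O(n)$. We improve this in finitely many steps. Suppose that a sequence satisfies
\begin{equation}\label{step}
a_n=O(n^\alpha),\qquad a_n-\Lc a(n)=O(n^\rho),
\end{equation}
where $\rho'<\alpha\le1$. Let $A(x):=a_{\lfloor x\rfloor}\eins(x\ge1)$, $\mathsf KA(x):=b\,\E A(xV)$ and $D:=A-\mathsf KA$. Then $D$ vanishes on $(0,1)$, and by (b), $D(x)=O(x^{\rho_1})$ with $\rho_1:=\max(\rho,\alpha^+-\eta/8)$. If $\rho_1<\rho'$, put $\alpha':=\rho'$. Otherwise choose $\alpha'\in(\alpha-\eta/8,\alpha-\eta/16)$ with no root on the line $\Re z=\alpha'$. In both cases $\alpha'>\rho_1$ and $\alpha'\ge\rho'$.

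Fix an integer $M>8/\eta$ and write $A=\sum_{i<M}\mathsf K^iD+\mathsf K^MA$. The sum is $O(x^{\alpha'})$, because $\Phi(\alpha')<\infty$. The function $\mathsf K^MA$ is continuous, and its Mellin transform is
\[
\int_0^\infty\mathsf K^MA(x)\,x^{-z-1}dx=\frac{\Phi(z)^M\widehat D(z)}{1-\Phi(z)},\qquad\widehat D(z):=\int_1^\infty D(x)\,x^{-z-1}dx ,
\]
for $\Re z>\alpha$. Here $\widehat D$ is analytic and bounded for $\Re z\ge\alpha'$. By (a) we can invert the transform on $\Re z=2$ and shift the line to $\Re z=\alpha'$. This writes $a_n$ as $O(n^{\alpha'})$ plus terms $\Pi_z(\ln n)n^z$, one for each root with $\alpha'<\Re z\le\alpha$, with degree less than the multiplicity of $z$. The root $1$ occurs only in the first step. There $\alpha'>0$, so we may replace $n$ by $n+\kappa$. After subtracting these terms, (c) shows that \eqref{step} holds with $\alpha'$ in place of $\alpha$. We reach $\rho'$ after a bounded number of steps, and all estimates are uniform in $g$.
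\end{proof}

For a bounded toll, apply the lemma to $a_n=\E X_n$ with $\rho=0$ and $\rho'=\delta\in(0,\frac12)$, chosen so that no root has real part in $[\delta,\frac12)$. Since there is no real root in $(0,1)$, we get \eqref{mean1} or \eqref{mean2}.

\section{Moderate deviations}

In this section we prove Theorem~\ref{T:mdp}. Let $\bar X(t):=X(t)-\varpi|t|$, which has the bounded toll $\bar\phi:=\phi-\varpi\chi$. Put $\bar X_n:=\bar X(T_n)$ and $a_n:=\E\bar X_n$.

\subsection{Typical fluctuations}

\begin{lemma}\label{L:orlicz}
There is $c>0$ with $\sup_{n\ge1}\E\exp(c|\bar X_n|/\varsigma(n))<\infty$.
\end{lemma}

\begin{proof}
With $\bar\phi_k:=\E\bar\phi(T_k)$, define
\[
\Delta_v:=\bar\phi_{n_v}+\sum_ia_{n_{vi}}-a_{n_v},\qquad\xi_v:=\bar\phi(T_n^v)-\bar\phi_{n_v}.
\]
Then $\bar X_n-a_n=\sum_v(\Delta_v+\xi_v)$, and both terms are centred given the splits above $v$. Say that $v$ has class $h\ge0$ if $2^h\le n_v<2^{h+1}$. Let $\Delta^{(h)}$ and $\xi^{(h)}$ be the sums over class $h$, and let $a_h^*:=1+\max_{k<2^{h+1}}|a_k|$.

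Condition on the splits at nodes of class greater than $h$. The nodes of class $h$ lie in at most $n2^{-h}$ independent subtrees, each with fewer than $2^{h+1}$ balls. By Lemma~\ref{L:top}, the number $Z$ of such nodes in one subtree satisfies $\E e^Z\le C$, uniformly in $h$. The contributions of this subtree to $\Delta^{(h)}$ and $\xi^{(h)}$ are centred, and bounded by $Ca_h^*Z$ and $CZ$. Hence, conditionally,
\begin{align*}
\ln\E e^{\theta\Delta^{(h)}}&\le C\theta^2n2^{-h}(a_h^*)^2&&\text{for }|\theta|\le c/a_h^*,\\
\ln\E e^{\theta\xi^{(h)}}&\le C\theta^2n2^{-h}&&\text{for }|\theta|\le c .
\end{align*}
The sum $\Delta^{(h)}$ is determined by the splits at nodes of class at least $h$. We can therefore apply the first bound successively for $h=0,1,\dots$. In each of the three cases $n\sum_{2^h\le n}2^{-h}(a_h^*)^2\le C\varsigma(n)^2$, so $\ln\E\exp(\theta\sum_h\Delta^{(h)})\le C\theta^2\varsigma(n)^2$ for $|\theta|\le c/\varsigma(n)$.

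For $2^h\le n$, the second bound gives $\E\exp(c|\xi^{(h)}|/\sqrt{n2^{-h}})\le C$. By convexity, $\E\exp(c|\sum_h\xi^{(h)}|/\sqrt n)\le C$. The Cauchy--Schwarz inequality and $a_n=O(\varsigma(n))$ finish the proof.
\end{proof}

The next two lemmas are of a familiar type; compare \cite{CH,FK,NR,JN}. We include proofs because the toll may depend on the whole subtree.

\begin{lemma}\label{L:var}
In cases (i) and (ii), $\Var X_n/\varsigma(n)^2$ converges to a limit $\sigma^2$. In case (ii), under (N), $\sigma^2>0$.
\end{lemma}

\begin{proof}
Put $w_n:=\Var X_n$. Conditioning on the root split and using Lemma~\ref{L:orlicz}, we get
\[
w_n=\Lc w(n)+\Var\Bigl(\sum_ia_{n_i}\Bigr)+O(\varsigma(n)).
\]
In case (i) the last two terms are $O(n^{2\delta}+\sqrt n)$, and Lemma~\ref{L:transfer} applies. In case (ii) they equal $n(\ln n)^{2j}(\Theta(\ln n)+o(1))$, where
\[
\Theta(y):=\Var\Bigl(\Re\sum_lc_le^{\ii\tau_ly}\sum_iV_i^{z_l}\Bigr)=\sum_\tau\Theta_\tau e^{\ii\tau y}
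\]
is a trigonometric polynomial. Its constant term is $\Theta_0=\frac12\sum_l|c_l|^2\,\E|\sum_iV_i^{z_l}-1|^2$, which is positive under (N). Put $F(0):=0$ and
\[
F(n):=\frac{\Theta_0\,n(\ln n)^{2j+1}}{(2j+1)\mu}+n(\ln n)^{2j}\sum_{\tau\ne0}\frac{\Theta_\tau n^{\ii\tau}}{1-\Phi(1+\ii\tau)} .
\]
By bounded convergence, $F(n)-\Lc F(n)=n(\ln n)^{2j}(\Theta(\ln n)+o(1))$ as well. Hence \eqref{dyadic} gives $w_n-F(n)=o(n(\ln n)^{2j+1})$.
\end{proof}

In case (iii) we have $\Phi(2\gamma)<1$. So the sum of $M_v^{z_l}$ over generation $\ell$ is an $L^2$-bounded martingale in $\ell$; call its limit $W_l$. Then $\E W_l=1$ and
\begin{equation}\label{W}
W_l=\sum_iV_i^{z_l}W_l^{(i)}\qquad(1\le l\le J),
\end{equation}
where the vectors $W^{(i)}$ are independent copies of $W=(W_l)_l$, independent of $\V$. By (N), no $W_l$ is constant.

\begin{lemma}\label{L:limit}
In cases (i) and (ii), $\bar X_n/\varsigma(n)$ converges in distribution to a centred normal variable with variance $\sigma^2$. In case (iii), along a sequence with $n^{\ii\tau_l}\to\omega_l$ for all $l$, it converges in distribution to $\Re\sum_lc_l\omega_lW_l$.
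\end{lemma}

\begin{proof}
Fix $\ell$ and sum over generation $\ell$:
\[
\bar X_n=\sum_va_{n_v}+\sum_v\bigl(\bar X(T_n^v)-a_{n_v}\bigr)+O(1).
\]
We use \eqref{gen}, letting first $n\to\infty$ and then $\ell\to\infty$. In cases (i) and (ii) the first sum is $o(\varsigma(n))$. Given the sizes, the second sum has independent terms. After division by $\varsigma(n)$, its variance tends to $\sigma^2\sum_vM_v=\sigma^2$, and by Lemma~\ref{L:orlicz} the third absolute moments have an asymptotic sum of at most $C\sum_vM_v^{3/2}$. This has mean $C\Phi(3/2)^\ell\to0$, so the Berry--Esseen inequality applies.

In case (iii), the first sum divided by $\varsigma(n)$ tends to $\Re\sum_lc_l\omega_l\sum_vM_v^{z_l}$. The second has variance at most $\varsigma(n)^2(C\Phi(2\gamma)^\ell+o(1))$.
\end{proof}

\subsection{From one scale to all larger scales}

The following lemma is the main step. For $w\in\CC^J$ and $x>0$ write $x^zw:=(x^{z_l}w_l)_l$, so that $|x^zw|=x^\gamma|w|$. Write also $c\omega:=(c_l\omega_l)_l$.

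\begin{lemma}\label{L:uniform}
Let $N\to\infty$ along a sequence, with $N^{\ii\tau_l}\to\omega_l$ for all $l$ in case (iii). Put $u_k(\theta):=\ln\E\exp(\theta\bar X_k/\varsigma(N))$. For every real $\theta$ and every $\eps>0$ there is $A$ such that, for all large $N$,
\begin{equation}\label{UL}
\Bigl|u_k(\theta)-\Psi(\theta)\frac kN\Bigr|\le\eps\frac kN+A\qquad\text{for all }k\ge0 .
\end{equation}
In cases (i) and (ii), $\Psi(\theta)=\sigma^2\theta^2/2$. In case (iii), $\Psi(\theta)=\psi(\theta c\omega)$, where
\[
\psi(w):=\lim_{x\to\infty}\frac{\Upsilon(x^zw)}x,\qquad\Upsilon(w):=\ln\E\exp\Re\sum_lw_l(W_l-1).
\]
The function $\psi$ is convex, and $\psi(w)\asymp|w|^{1/\gamma}$ on $\CC^J$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounded $k/N$.} By Lemma~\ref{L:orlicz}, $|u_k(\theta)|\le C$ for $k\le\eps_\theta N$, if $\eps_\theta>0$ is small enough. Lemma~\ref{L:block} then gives
\begin{equation}\label{rough}
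|u_k(\theta)|\le C_\theta(1+k/N)\qquad\text{for all }k\text{ and all large }N.
\end{equation}
This provides uniform integrability. By Lemma~\ref{L:limit}, and Lemma~\ref{L:orlicz} for $x=0$, we get $u_k(\theta)\to U(x)$ whenever $k/N\to x\in[0,\infty)$. Here $U(x)=\sigma^2\theta^2x/2$ in cases (i) and (ii), and in case (iii)
\[
U(x)=\Upsilon(\theta x^zc\omega)+\theta\Re\sum_lx^{z_l}c_l\omega_l .
\]
It follows that $u_k(\theta)-U(k/N)\to0$ uniformly for bounded $k/N$.

\emph{Step 2: $U(x)=\Psi(\theta)x+o(x)$ as $x\to\infty$.} Only case (iii) needs proof. The functions $y^{\pm\ii\tau_l}$ are linearly independent, so finitely many vectors $e_h=y_h^zc\omega$ span $\CC^J$ over $\RR$. For large $\theta$, the convex hull of the points $\pm\theta e_h$ contains the unit sphere. By \eqref{rough}, $\Upsilon(\pm\theta x^ze_h)\le C(1+x)$. Convexity gives $\Upsilon(x^zw)\le C(1+x)$ for all $|w|=1$ and $x>0$. Also $\Upsilon\ge0$, $\Upsilon(w)=O(|w|^2)$ near $0$, and $1/\gamma<2$. Hence
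\[
0\le\Upsilon(w)\le C|w|^{1/\gamma},\qquad|\nabla\Upsilon(w)|\le C|w|^{1/\gamma-1},
\]
where the second bound follows from the first by convexity. So $g(y):=e^{-y}\Upsilon(e^{yz}w)$ is nonnegative, bounded and Lipschitz.

By \eqref{W}, $\Phi(z_l)=1$ and Jensen's inequality, $\Upsilon(w)\ge\E\sum_i\Upsilon(V_i^zw)$. This says that $g(y)\ge\E g(y+\ln\widehat V)$ for all $y$. If $g\equiv0$, then a.s.\ $\Re\sum_le^{yz_l}w_l(W_l-1)=0$ for all $y$, which forces $w=0$. By Lemma~\ref{L:ren}, $\psi(w)$ exists, and is positive for $w\ne0$. It is finite and convex, hence continuous, and $\psi(x^zw)=x\psi(w)$. Thus $\psi(w)\asymp|w|^{1/\gamma}$.

\emph{Step 3: all $k$.} By Step 2 there is $A\ge1$ with $|U(x)-\Psi(\theta)x|\le\eps x/2+A-1$ for all $x\ge0$. By Step 1, for any fixed $L$ and all large $N$,
\[
|u_k(\theta)-\Psi(\theta)k/N|\le\eps k/(2N)+A\qquad\text{for }k\le LN .
\]
The point is that $A$ does not depend on $L$. Apply Lemma~\ref{L:block} with $B=LN$ to the functionals $\theta\bar X(t)/\varsigma(N)-(\Psi(\theta)\pm\eps/2)|t|/N$, whose tolls tend to $0$ uniformly. The last bound then extends to all $k$, with an extra term $C_Ak/(LN)$. Take $L=2C_A/\eps$.
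\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mdp}]
Let $N\to\infty$ as in Lemma~\ref{L:uniform}. Divide \eqref{UL} by $k/N$ and let $k\to\infty$. This shows that
\[
N\bigl(\Lambda(\theta/\varsigma(N))-\varpi\theta/\varsigma(N)\bigr)\to\Psi(\theta).
\]
These functions are convex and $\Psi$ grows superlinearly, so their Legendre transforms converge too. At $\pm1$ this reads
\begin{equation}\label{Ilim}
N\,I\bigl(\varpi\pm\varsigma(N)/N\bigr)\to\Psi^*(\pm1)\in(0,\infty),
\end{equation}
where positivity follows from $\Psi(\theta)=o(|\theta|)$ at $0$. For large $N$, the function $\varsigma(N)/N$ decreases continuously to $0$, and every sequence has a subsequence along which the $N^{\ii\tau_l}$ converge. Solving $\eps=\varsigma(N)/N$ gives the three asymptotic formulas for $I$. If $J=1$ and $j=0$ in case (iii), then $N=\eps^{-1/(1-\gamma)}$, and we get \eqref{Q} with
\begin{equation}\label{Qformula}
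Q_\pm(y):=\sup_{\theta\in\RR}\bigl\{\pm\theta-\psi\bigl(\theta c_1e^{-\ii\tau_1y/(1-\gamma)}\bigr)\bigr\}.
\end{equation}

For \eqref{mdp}, define $N=N(n)$ by $\varsigma(N)/N=x_n/n$. The assumptions on $x_n$ imply $N\to\infty$ and $r_n:=n/N\to\infty$. It suffices to consider subsequences as in Lemma~\ref{L:uniform}. By \eqref{UL}, Lemma~\ref{L:GE} applies to $Y=\bar X/\varsigma(N)$. So $\bar X_n/x_n=Y(T_n)/r_n$ satisfies the LDP with speed $r_n$ and rate function $\Psi^*$, which is finite, convex and minimal at $0$. Since $a_n=o(x_n)$, the left-hand side of \eqref{mdp} is asymptotic to $-r_n\Psi^*(\pm1)$. By \eqref{Ilim}, so is the right-hand side.
\end{proof}

\section{Exact asymptotics}

\subsection{No nontrivial root in the right half-plane}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Let $\phi=\phi_\infty$ on trees with more than $K\ge s$ balls. Put $Y_n:=X_n+\phi_\infty/(b-1)$ and $Z_n:=\E e^{\theta Y_n}$, for $n\ge0$. Then
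\begin{equation}\label{Z}
Z_n=\E\prod_iZ_{n_i},\qquad n>K .
\end{equation}
Choose $\delta\in(0,\delta_0/2)$ such that $1$ is the only root with $\Re z\ge-\delta$. Let $\mathcal B_\delta$ be the space of complex sequences with norm $\|r\|_\delta:=\sup_n(1+n)^\delta|r_n|$. By Lemma~\ref{L:transfer}, the solution of \eqref{rec} is $\varpi(g)(n+\kappa)+(\mathsf Rg)_n$, where $\varpi:\mathcal B_{2\delta}\to\CC$ and $\mathsf R:\mathcal B_{2\delta}\to\mathcal B_\delta$ are bounded linear maps.

For small $r\in\mathcal B_\delta$ put
\[
\mathcal Q(r)_n:=\Bigl(\ln\E\exp\sum_ir_{n_i}-\E\sum_ir_{n_i}\Bigr)\eins(n>K).
\]
Estimate (b) in the proof of Lemma~\ref{L:transfer} gives $\E(1+n_*)^{-2\delta}=O(n^{-2\delta})$. Hence $\|\mathcal Q(r)\|_{2\delta}\le C\|r\|_\delta^2$. Being bounded and analytic in each coordinate, $\mathcal Q$ is an analytic map from a ball in $\mathcal B_\delta$ to $\mathcal B_{2\delta}$, and its derivative at $0$ vanishes.

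Let $g^\theta_n:=(\ln Z_n)\eins(n\le K)$, which is analytic near $\theta=0$ and vanishes there. By the implicit function theorem, the equation $r=\mathsf R(g^\theta+\mathcal Q(r))$ has a solution $r(\theta)\in\mathcal B_\delta$ that is analytic and bounded in a disc around $0$. Put
\[
\lambda(\theta):=\varpi\bigl(g^\theta+\mathcal Q(r(\theta))\bigr),\qquad u_n:=\lambda(\theta)(n+\kappa)+r_n(\theta).
\]
Then $u_n=\ln Z_n$ for $n\le K$, and $u_n=\Lc u(n)+\mathcal Q(r)_n$ for $n>K$. Since $\sum_i(n_i+\kappa)=n+\kappa$, the latter equation says that $e^{u_n}$ satisfies \eqref{Z}. By induction $Z_n=e^{u_n}$. Thus $\lambda=\Lambda$ for real $\theta$, and \eqref{qp} follows.

The step from \eqref{qp} to \eqref{sharp} is standard; see \cite{Hw}. We have $\Lambda'(0)=\varpi$ and $\Lambda''(0)=\sigma^2$. Choose $\theta_n\sim x_n/(\sigma^2n)$ with $\Lambda'(\theta_n)=\varpi+x_n/n$, and tilt by $e^{\theta_nX_n}$. By \eqref{qp}, the characteristic function of $S_n:=(X_n-\varpi n-x_n)/\sqrt n$ becomes
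\[
\exp\bigl(-\Lambda''(\theta_n)y^2/2+O((|y|+|y|^3)/\sqrt n)\bigr),\qquad|y|\le c\sqrt n .
\]
By Esseen's smoothing inequality, $S_n$ is within Kolmogorov distance $O(n^{-1/2})$ of the corresponding normal law. Therefore
\[
\P(S_n\ge0)\,e^{nI(\varpi+x_n/n)}\sim\E_{\theta_n}\bigl[e^{-\theta_n\sqrt nS_n};S_n\ge0\bigr]=\frac{1+o(1)}{\theta_n\sigma\sqrt{2\pi n}}+O(n^{-1/2}).
\]
Since $\theta_n\to0$, this is \eqref{sharp}.
\end{proof}

\subsection{The threshold for $m$-ary search trees}

The generating function below solves an Emden--Fowler equation. Such equations of high order are known to have oscillating blow-up solutions \cite{Koz,Ast}. We must show that our particular solutions do not blow up like a pure power. For this we count cyclic sign changes, a technique from the theory of monotone cyclic feedback systems \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{T:mary}]
The case $m\le13$ follows from Theorem~\ref{T:exact} and Example~\ref{E:mary}. Let $m\ge14$ and $\theta\neq0$, and suppose that
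\[
Z_n:=\E\exp\bigl(\theta(X_n+\tfrac1{m-1})-\Lambda(\theta)(n+1)\bigr)
\]
has a finite positive limit. For $n\ge m-1$, the vector $(n_i)$ is uniform on the $\binom n{m-1}$ ways to write $n-m+1$ as a sum of $m$ nonnegative integers, and \eqref{Z} holds. So the limit equals its own $m$-th power, and is $1$. Moreover $F(x):=\sum_nZ_nx^n$ satisfies $F^{(m-1)}=(m-1)!\,F^m$. With $x=1-e^{-t}$, define
\[
y_k(t):=\frac{(1-x)^{k+1}F^{(k)}(x)}{k!}-1,\qquad0\le k\le m-1 .
\]
This is an average of the numbers $Z_n-1$ with negative binomial weights, so $y_k(t)\to0$ as $t\to\infty$. The vector $y=(y_0,\dots,y_{m-2})$ solves
\begin{equation}\label{ode}
y_k'=(k+1)(y_{k+1}-y_k),\qquad y_{m-1}=(1+y_0)^m-1=a(t)\,y_0,
\end{equation}
where $a(t):=\sum_{i=0}^{m-1}(1+y_0)^i$ is positive and tends to $m$.

Let $S(y)$ be the number of sign changes of $y$, read cyclically and ignoring zeros. It is even and lower semicontinuous. We have $y_k(0)=Z_k-1$, and
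\[
\ln Z_k=\frac\theta{m-1}+\theta\,\eins(k\ge1)-\Lambda(\theta)(k+1),\qquad0\le k\le m-2 .
\]
This is affine in $k\ge1$, so $S(y(0))\le2$. Also $y(0)\ne0$, because $\theta\neq0$. A small Euler step for the linear system \eqref{ode} replaces each coordinate by a positive combination of itself and its cyclic successor. This cannot increase $S$: inserting such combinations between neighbours leaves $S$ unchanged, and deleting the old entries does not increase it. Hence $S(y(t))\le2$ and $y(t)\neq0$ for all $t$.

Choose $t_h\to\infty$ with $|y(t_h)|=\max_{t\ge t_h}|y(t)|$. Along a subsequence, $y(t_h+\cdot)/|y(t_h)|$ converges to a nonzero solution $\zeta$ of \eqref{ode} with $a\equiv m$. It is bounded on $[0,\infty)$, and $S(\zeta(t))\le2$ for all $t\ge0$.

The eigenvalues of this limit system are the solutions of $P(z):=\prod_{i=1}^{m-1}(1+z/i)=m$, with eigenvectors $v_k=\prod_{i\le k}(1+z/i)$. For real $x$, we have $|P(x)|<m$ exactly on $(-m-1,1)$, and $|P(x+\ii\tau)|$ increases strictly with $\tau\ge0$. So the curve $|P|=m$ in the closed upper half-plane is a graph over $[-m-1,1]$. Since $P'\neq0$ on this curve, $\arg P$ increases along it from $0$ to $(m-1)\pi$. The eigenvalues are therefore simple. Up to conjugation they are $\lambda_h$, $0\le h\le(m-1)/2$, where $\arg P(\lambda_h)=2\pi h$ and $\Re\lambda_h$ decreases strictly with $h$. Here $\lambda_0=1$ and $\Re\lambda_1=\gamma_m>0$.

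Since $\zeta$ is bounded, its dominant eigenvalue $\lambda_h$ has $h\ge2$. Around the cycle, the argument of the eigenvector $v$ advances in steps from $(0,\pi]$, by $2\pi h$ in total. So $\Re(wv)$, for $w\in\CC$, has $2h$ cyclic sign changes whenever none of its coordinates vanishes. Along suitable times $t\to\infty$, the vector $e^{-t\Re\lambda_h}\zeta(t)$ converges to such a vector. Hence $S(\zeta(t))\ge4$ for some $t$, a contradiction.
\end{proof}

\appendix
\section{A lemma from renewal theory}

\begin{lemma}\label{L:ren}
Let $g:\RR\to\RR$ be bounded and uniformly continuous, and suppose that
\[
g(y)\ge\E g(y+\ln\widehat V)-Ce^{-y/2}\qquad\text{for }y\ge y_0 .
\]
Then $g(y)-g_\infty(y)\to0$ as $y\to\infty$, where $g_\infty$ is continuous and $d$-periodic, and constant in the nonlattice case. In the nonlattice case, if the inequality holds for all $y$ with $C=0$, and $g\ge0$ is not identically zero, then $g_\infty>0$.
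\end{lemma}

\begin{proof}
Let $y'>y\ge y_0$. Run a random walk with steps distributed as $\ln\widehat V<0$, starting at $y'$, until it first reaches a point $y-O\le y$. The expected number of its visits to any unit interval is bounded. Optional stopping therefore gives
\[
g(y')\ge\E g(y-O)-C'e^{-y/2},
\]
with $C'=0$ if $C=0$. Let $y'\to\infty$, through $y+d\ZZ$ in the lattice case. By the renewal theorem \cite[Chapter V]{Asm}, the overshoot $O$ converges in distribution to a law $\pi$. This law has density $\P(-\ln\widehat V>u)/\mu$ on $[0,\infty)$, or in the lattice case masses $d\,\P(-\ln\widehat V>u)/\mu$ at $u=0,d,2d,\dots$. So $\pi$ charges every interval $[0,\delta]$ with $\delta>0$.

Let $\alpha$ be the lower limit of $g$ at $\infty$, taken along the coset in the lattice case. Then
\begin{equation}\label{ren}
\alpha\ge\int g(y-u)\,\pi(du)-C'e^{-y/2}.
\end{equation}
If the upper limit exceeded $\alpha$, uniform continuity would give $\eps,\delta>0$ and $y_k\to\infty$ (in the coset) with $g\ge\alpha+\eps$ on $[y_k-\delta,y_k]$. Then \eqref{ren} and Fatou's lemma give $\alpha\ge\alpha+\eps\,\pi([0,\delta])$, which is false. So the limit exists. In the lattice case, uniform continuity makes the convergence uniform over the cosets and the limit continuous. The last claim follows from \eqref{ren} at a point $y$ with $g(y)>0$.
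\end{proof}

\begin{thebibliography}{99}
\bibitem{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991), 228--266.
\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}. 2nd ed., Springer, 2003.
\bibitem{Ast} I. Astashova. On asymptotic behavior of solutions to Emden--Fowler type higher-order differential equations. \emph{Math. Bohem.} 140 (2015), 479--488.
\bibitem{BB} J. D. Biggins and N. H. Bingham. Large deviations in the supercritical branching process. \emph{Adv. Appl. Probab.} 25 (1993), 757--772.
\bibitem{BMS} W. Bryc, D. Minda and S. Sethuraman. Large deviations for the leaves in some random trees. \emph{Adv. Appl. Probab.} 41 (2009), 845--873.
\bibitem{CLP} B. Chauvin, Q. Liu and N. Pouyanne. Support and density of the limit $m$-ary search trees distribution. \emph{DMTCS Proc.} AQ (2012), 191--200.
\bibitem{CFHN} H.-H. Chern, M. Fuchs, H.-K. Hwang and R. Neininger. Dependence and phase changes in random $m$-ary search trees. \emph{Random Structures Algorithms} 50 (2017), 353--379.
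\bibitem{CH} H.-H. Chern and H.-K. Hwang. Phase changes in random $m$-ary search trees and generalized quicksort. \emph{Random Structures Algorithms} 19 (2001), 316--358.
\bibitem{DMS} A. Dembo, P. M\"orters and S. Sheffield. Large deviations of Markov chains indexed by random trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 971--996.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd ed., Springer, 1998.
\bibitem{Dev} L. Devroye. Universal limit laws for depths in random trees. \emph{SIAM J. Comput.} 28 (1998), 409--432.
\bibitem{FK} J. A. Fill and N. Kapur. The space requirement of $m$-ary search trees: distributional asymptotics for $m\ge27$. \emph{Proc. 7th Iranian Statistical Conference}, 2004.
\bibitem{FGP} P. Flajolet, J. Gabarr\'o and H. Pekari. Analytic urns. \emph{Ann. Probab.} 33 (2005), 1200--1233.
\bibitem{FGM} P. Flajolet, X. Gourdon and C. Mart\'inez. Patterns in random binary search trees. \emph{Random Structures Algorithms} 11 (1997), 223--244.
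\bibitem{HIJ} C. Holmgren, J. Ischebeck and S. Janson. Fringe subtrees of split trees and fractional split trees. arXiv:2603.21780, 2026.
\bibitem{HJS} C. Holmgren, S. Janson and M. \v Sileikis. Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees. \emph{Electron. J. Combin.} 24 (2017), P2.51.
\bibitem{Hw} H.-K. Hwang. Large deviations for combinatorial distributions. I. Central limit theorems. \emph{Ann. Appl. Probab.} 6 (1996), 297--319.
\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52 (2024), 1538--1606.
\bibitem{Jan} S. Janson. Central limit theorems for additive functionals and fringe trees in tries. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{JN} S. Janson and R. Neininger. The size of random fragmentation trees. \emph{Probab. Theory Related Fields} 142 (2008), 399--442.
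\bibitem{Koz} V. A. Kozlov. On Kneser solutions of higher order nonlinear ordinary differential equations. \emph{Ark. Mat.} 37 (1999), 305--322.
\bibitem{MP} H. M. Mahmoud and B. Pittel. Analysis of the space of search trees under the random insertion algorithm. \emph{J. Algorithms} 10 (1989), 52--75.
\bibitem{MS} J. Mallet-Paret and H. L. Smith. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. \emph{J. Dynam. Differential Equations} 2 (1990), 367--421.
\bibitem{NR} R. Neininger and L. R\"uschendorf. A general limit theorem for recursive algorithms and combinatorial structures. \emph{Ann. Appl. Probab.} 14 (2004), 378--418.
\end{thebibliography}

\end{document}
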